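# Manturov's $G_n^k$ theorem without moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manturov associates with a motion of $n$ particles an element of a group $G_n^k$, and proves that deforming the motion does not change this element. The known proofs cut the deformation into elementary moves and check each kind of move. We give a proof that uses no moves. The deformation draws a graph on the sphere, and a conservation law that holds at all vertices but one must hold at the last. The same proof gives the braid invariants with values in $G_n^3$ and $G_n^4$ without verifying Manturov's correctness hypothesis.

## 1. The theorem and its known proofs

Fix $n>k\ge 1$. A *label* is a $k$-element subset of $\{1,\dots,n\}$. Two labels are *far* if they share at most $k-2$ elements. A *packet* is the set of all $k+1$ labels contained in a $(k+1)$-element set.

The group $G_n^k$ has a generator $a_m$ for each label $m$. Its relations say that $a_m^2=1$, that generators with far labels commute, and that
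$$a_{m^1}\cdots a_{m^{k+1}}=a_{m^{k+1}}\cdots a_{m^1}$$
for every ordering of every packet.

Call a set of labels a *cluster* if it has at most one element, or is a far pair, or is a packet. Reversing a word in involutions inverts it, so the relations say exactly that
$$w^2=1\quad\text{whenever $w$ is the product, in any order, of the generators of a cluster.}\tag{1}$$

Let $n$ particles move, and let $\mathcal P$ be a property of sets of particles, such as collinearity when $k=3$. Write down $a_m$ each time the particles indexed by $m$ have the property $\mathcal P$. For a suitably generic motion $D$ this gives an element $c(D)\in G_n^k$. The terms in the following statement are defined in Section 2.

**Theorem 1** (Manturov [M15, Theorem 2]). *Let $\mathcal P$ be a $k$-correct property on a space of dynamical systems with fixed initial and final states. If $D_0$ and $D_1$ are equivalent stable pleasant systems, then $c(D_0)=c(D_1)$.*

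### Known proofs

The proof in [M15] follows the word $c(D_u)$ along a deformation. The word is constant between exceptional values of $u$. Three kinds of exceptional value are then treated separately, one for each kind of relation. The same three cases are used for point configurations in [M16].

The simplest version I know is Manturov's proof of a variant for stratified spaces [M26, Theorem 3.1]. It uses the presentation (1), and observes that a small loop around a stratum of codimension two reads $w^2$. Two moves remain: passing a tangency and passing a stratum of codimension two. The decomposition of a homotopy into these moves is referred to "standard transversality and stratified Morse theory arguments".

### What is new

1. Section 3 proves Theorem 1 at full strength from one edge-contraction argument and one vertex word. The words $c(D_u)$ for $0<u<1$ are never formed. There is no constancy step, no list of moves and no tangency case.
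2. The proof does not need the singular events of a deformation to occur one at a time, or its tangencies to be nondegenerate. Section 4 uses this to prove the theorem of [M26], in the case of smooth transverse hypersurfaces, without Morse theory. It then derives the braid invariants, for which [M15] asserts correctness by general position.

The theorems are Manturov's, and the presentation (1) and its geometric meaning are in [M26]. The lemma of Section 3 is classical. It is the easy half of van Kampen's lemma [vK], in the dual language of the pictures of Igusa and Rourke (see [R, BP]), and I prove it in full. My contribution is to replace the analysis of moves by this lemma. The original proof of Theorem 1 is already short, so the saving there is in steps and cases rather than pages. The larger saving comes when the theorem is applied.

## 2. Definitions

This section recalls the setting of [M15].

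A *dynamical system* is an element of a given space $\mathcal D$ of paths $[0,1]\to\Sigma^n$ with fixed ends, where $\Sigma$ is a topological space. An *event* of $D$ is a pair $(t,m)$ such that the particles indexed by the label $m$ have the property $\mathcal P$ at time $t$.

The system $D$ is *pleasant* if it has finitely many events, all at different times. Then $c(D)$ is the product of the corresponding $a_m$ in order of time. The system is *stable* if, near $D$, the number of events with each label is finite and constant, and their times vary continuously.

A *deformation* is a path $(D_u)_{0\le u\le1}$ in $\mathcal D$ whose ends are stable and pleasant. Its ends are called *equivalent*. The *wall* with label $m$ is the closure of
$$\{(u,t): (t,m)\text{ is an event of }D_u\}.$$
We draw $u$ horizontally and $t$ vertically. Near a stable value of $u$, each wall is a finite disjoint union of continuous *branches* $t=\zeta(u)$.

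A deformation is *admissible* if $D_u$ is stable and pleasant except at finitely many values $u_0$, and at each of these the only exception is one of the following, at a single point $(u_0,t_0)$.

- **(a)** There are $k+1$ branches through the point. Their labels form a packet, and they are smooth with pairwise distinct slopes.
- **(b)** There are two branches through the point, and their labels are far.
- **(c)** Two branches with the same label are born together, or die together, at the point.

The property $\mathcal P$ is *$k$-correct* if pleasant systems are dense and the ends of every deformation are joined by an admissible deformation. Manturov also requires $\mathcal P$ to be "$k$-good". We need neither that requirement nor density.

**Two notes on wording.** The definition of stability in [M15] also asks nearby systems to be pleasant, although the non-pleasant systems in (a) and (b) are called stable there. I follow the usage of the proof in [M15]. The stricter reading only removes (a) and (b), so it is covered too.

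One may also read (c) as saying merely that the sequence of labels gains or loses two adjacent equal terms. In that case draw the walls over a short interval around $u_0$ by joining corresponding events with segments and the two extra events with a small arc. The proof below is unchanged.

## 3. The proof

Let a finite graph be embedded in the sphere, with loops and multiple edges allowed. Let each edge carry a group element whose square is $1$. The *word at a vertex* is the product of the elements met on a small circuit around it. Whether this product is $1$ does not depend on the starting point or the direction.

**Lemma.** *If the word at every vertex other than $v$ is $1$, then so is the word at $v$.*

*Proof.* If an edge carrying $a$ joins $v$ to another vertex, contract it. The words at its ends are $xa$ and $ay=1$, so the new word at $v$ is $xy=xa$, as before. Repeat until every edge at $v$ is a loop. The loops do not cross, so their ends pair off around $v$ like brackets, and the word cancels from the innermost pairs outwards. ∎

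*Proof of Theorem 1.* Draw the walls of an admissible deformation from $D_0$ to $D_1$. Join their ends on $u=0$ and $u=1$ to $\infty$ by outward horizontal rays. Discarding isolated circles, we get a finite graph on the sphere, whose vertices are $\infty$ and the points where different walls meet. Let each edge with label $m$ carry $a_m$.

At a finite vertex the branches reverse their vertical order, because their slopes differ (two far branches may instead keep their order). Going up on the left of the vertex and down on the right, we therefore read $ww$ (or $ww^{-1}$), where $w$ is the product over a cluster. This is $1$ by (1).

By the lemma, the word at $\infty$ is $1$. That word is $c(D_0)\,c(D_1)^{-1}$. ∎

A point of type (c) is an interior point of an edge, which is why the proof does not mention it.

## 4. The same proof without correctness

The proof of Theorem 1 is complete. This section shows what is gained by not using moves.

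Let $X$ be a smooth manifold. For each label $m$, let $W_m\subset X$ be a smooth hypersurface, closed as a subset. Assume the following.

- **(i)** Any two of the $W_m$ meet transversally.
- **(ii)** Outside finitely many submanifolds of codimension at least three, the labels of the hypersurfaces through a point form a cluster.

Call a smooth path *regular* if its ends lie on no $W_m$ and it meets the $W_m$ transversally and one at a time. Reading off the crossings defines $c(D)$. A $C^1$-small perturbation of a regular path is regular and has the same word.

**Theorem 2.** *Regular paths that are homotopic with fixed ends have the same value of $c$.*

We use two textbook facts [L, Chapter 6]. First, smooth paths that are homotopic with fixed ends are smoothly so. Second, a smooth map from the square to a manifold can be $C^1$-approximated by smooth maps transverse to each of finitely many given submanifolds.

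*Proof.* Take a smooth homotopy $H(u,t)$ from $D_0$ to $D_1$. Perturb it to be transverse to every $W_m$, to every $W_m\cap W_{m'}$, and to the submanifolds in (ii). It then misses the submanifolds in (ii). For a small perturbation, the sides $u=0,1$ remain regular with the same words, and the sides $t=0,1$ still miss every $W_m$.

The walls $H^{-1}(W_m)$ are compact smooth curves whose ends lie on $u=0,1$. They cross pairwise transversally, so with the rays to $\infty$ they form a finite graph as before. At a finite vertex the labels form a cluster and the tangent lines are distinct. The two halves of a small circuit meet these lines in the same order, so the word there is $ww=1$. The lemma gives $c(D_0)c(D_1)^{-1}=1$. ∎

This homotopy need not be admissible. A wall may have degenerate vertical tangents, or contain vertical segments, and several vertices may lie on one vertical line. The proof also uses nothing about clusters except (1). It therefore applies word for word to the hypergraph groups $G(\Gamma)$ of [M26].

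It remains to check (i) and (ii) in the main examples. One piece of linear algebra covers them all.

**Proposition 3.** *Let $k\ge2$, and let $X\subset(\mathbb R^k)^n$ be the open set of tuples $(x_1,\dots,x_n)$ in which any $k-1$ vectors are linearly independent. The zero sets $W_m$ of the functions $f_m=\det(x_i)_{i\in m}$ are smooth hypersurfaces satisfying (i) and (ii).*

*Proof.* Fix $x\in X$ and put $S=\{m:f_m(x)=0\}$. For $m\in S$, the vectors indexed by $m$ span a hyperplane $\ker\varphi_m$. They satisfy a linear relation $\lambda_m\in\mathbb R^n$, unique up to scale, whose support is exactly $m$.

The cofactor matrix of $(x_i)_{i\in m}$ is nonzero. Its columns are multiples of $\varphi_m$, and its rows are multiples of the relation. Hence $df_m$, viewed as a $k\times n$ matrix, is a nonzero multiple of $\varphi_m\otimes\lambda_m$. The supports of the $\lambda_m$ differ, so these differentials are pairwise independent. This proves smoothness and (i).

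For any three labels, the points where the three functions vanish with independent differentials form a submanifold of codimension three. Suppose that $x$ lies on none of these submanifolds. We must show that $S$ is a cluster, and may assume that it contains two labels $m\ne m'$. Then $df_m$ and $df_{m'}$ span all the differentials with labels in $S$.

Suppose first that the two hyperplanes differ. Then $m$ and $m'$ are far, since $k-1$ common vectors would span both hyperplanes. A combination of $df_m$ and $df_{m'}$ with both coefficients nonzero has rank two, so it is not a third differential. Thus $S=\{m,m'\}$.

Suppose instead that both hyperplanes equal $\ker\varphi$. Then every differential with label in $S$ has the form $\varphi\otimes\lambda$. So $S$ consists of all labels contained in $U=\{i:\varphi(x_i)=0\}$. If $|U|\ge k+2$, adding each of three different indices to a fixed $(k-1)$-subset of $U$ would give three independent differentials. Hence $|U|=k+1$, and $S$ is a packet. ∎

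The invariants of point motions follow by mapping motions and their homotopies into $X$.

- The map $p\mapsto(p,1)$ gives the invariant of [M16] for points in $\mathbb R^{k-1}$, any $k-1$ of which are affinely independent. For $k=3$, it shows that the word of horizontal trisecants of a braid is an isotopy invariant in $G_n^3$.
- The map $p\mapsto(p,|p|^2,1)$, for $p\in\mathbb R^2$, gives the braid invariant in $G_n^4$ that records four points on a circle or line [M15, MN]. Distinct points are sent into $X$ because no three points of a paraboloid of revolution are collinear.
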